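# Self-consistent vortex cores in Fermi superfluids: from the Kramer–Pesch logarithm to a double logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minigap of a quantum vortex is usually estimated from a prescribed pairing profile. Self-consistency is believed to multiply this estimate by a logarithm and to shrink the core linearly with temperature. We show that both laws fail for a contact interaction, the case relevant to ultracold gases and dilute neutron matter. Within the Andreev approximation, we prove that a self-consistent vortex exists down to $T=0$ and determine its core with error bounds. At $T=0$ the pairing field vanishes at the axis as $1/\ln(r_0/r)$, with $r_0$ given explicitly. The chiral branch is enhanced only by a double logarithm, and the core radius scales as $T\ln(1/T)/\ln\ln(1/T)$.

## 1 Introduction

The core of a vortex in a Fermi superfluid traps quasiparticles. These states, found by Caroli, de Gennes and Matricon [1], form a chiral branch whose lowest member defines the minigap. This scale governs the entropy of the core, its spin polarization and dissipation, both in ultracold gases and in the inner crust of neutron stars (see the review by Magierski et al. [2]).

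The analytic description in Ref. [2] uses the Andreev approximation with a step-like pairing field of adjustable radius. Setting this radius equal to the coherence length gives $E_{mg}\approx\Delta_0^2/2\varepsilon_F$, where $\Delta_0$ is the bulk gap. Recent work on the core minibands also prescribes the profile [3].

The profile, however, is not free. Kramer and Pesch [4] found that the core states steepen it, so that the radius $\xi_1=\Delta_0/\Delta'(0)$ shrinks in proportion to $T$ and the level spacing acquires a factor $\ln(\Delta_0/T)$ (see also Ref. [5]). Feeding this factor back gives $\xi_1\propto T/\ln(\Delta_0/T)$, as written out for chiral pairing in Ref. [6]. Numerical Bogoliubov–de Gennes (BdG) minigaps have accordingly been fitted with a factor $\ln k_F\xi$ [7]. On the other hand, calculations with a contact interaction stay close to the unenhanced value [8]. To our knowledge, the single logarithm remains the best analytic estimate.

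In this paper we treat the self-consistent problem with controlled errors. The new ingredient is that frequencies between $\Delta_0$ and $v_F/r$ average over the winding phase and do not support pairing at distance $r$ from the axis. The core states therefore act through a running coupling constant $1/\ln(\xi/r)$, which changes all the laws above.

## 2 Vortex structure in the Andreev approximation

We set $\hbar=k_B=1$, and measure energies in the $T=0$ bulk gap $\Delta_0$ and lengths in $\xi=v_F/\Delta_0$. The bulk gap at temperature $T$ is $\delta$. The symbol $\sum_\omega$ means $2\pi T\sum_{n\ge0}$ over $\omega=(2n+1)\pi T$, or $\int_0^\infty d\omega$ at $T=0$.

Brackets denote the Fermi surface average. The velocity perpendicular to the vortex is $v=(1-k_z^2/k_F^2)^{1/2}$, and $v\equiv1$ in two dimensions. The fraction of the Fermi surface with $v<t$ is at most $t^2$. Hence $\langle v^{-3/2}\rangle<\infty$, and the region $v<t$ contributes at most $2t$ to $\langle1/v\rangle$.

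Consider a trajectory with impact parameter $b>0$ and coordinate $s$, so that $r^2=s^2+b^2$. Up to a constant phase, the pairing field $\Delta(r)e^{i\phi}$ on it is $\Psi=\Delta_1+i\Delta_2=\Delta(r)(s+ib)/r$. In the Riccati form [10] of the quasiclassical equations [9], the anomalous Green function $f$ follows from

$$va'=\Psi-2\omega a-\Psi^*a^2,\qquad f(s)=\frac{2a(s)}{1-a(s)a(-s)}.\tag{1}$$

This flow contracts the metric $|da|/(1-|a|^2)$ at a rate of at least $2\omega/v$. There is thus a unique solution staying in the unit disc. If $\Delta\le M$, it obeys

$$2|a|/(1-|a|^2)\le M/\omega.\tag{2}$$

Let $f_e$ and $f_o$ be the even and odd parts of $f(s)$. The component of $f$ in phase with the pairing field is

$$X=\cos\theta\,\mathrm{Re}f_o+\sin\theta\,\mathrm{Im}f_e,\qquad s=r\cos\theta,\quad b=r\sin\theta,\tag{3}$$

and the average includes $\theta$, uniform on $(0,\pi/2)$. With a frequency cutoff $\Lambda$, the gap equation is

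$$n_\Lambda\Delta=\sum_{\omega<\Lambda}\langle X\rangle,\qquad n_\Lambda=\sum_{\omega<\Lambda}(\omega^2+\delta^2)^{-1/2}.\tag{4}$$

The contact interaction corresponds to $\Lambda\to\infty$:

$$\sum_\omega\Big[\langle X\rangle-\frac{\Delta}{\sqrt{\omega^2+\delta^2}}\Big]=0,\tag{5}$$

with convergence in the sense of distributions. We prove four statements.

**Existence.** There are positive constants $m,M,R,T_0$ such that for every $0\le T\le T_0$, Eq. (5) has a solution with $\Delta(\infty)=\delta$ and

$$0\le\Delta\le M,\qquad\Delta(r)\ge m\quad\text{for }r\ge R.\tag{6}$$

The other three statements hold at low temperature for *every* solution obeying bounds of the form (6). Constants $C,c>0$ and those in $O(\cdot)$ depend only on $m,M,R$ unless stated otherwise. The amplitudes involve the weight of the zero mode on the central trajectory:

$$w_v=\frac{v}{2\int_0^\infty e^{-2K(r)/v}dr},\qquad K(r)=\int_0^r\Delta\,dr',\qquad\bar w=\langle w_v\rangle.\tag{7}$$

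By Eq. (6), $cv\le w_v\le M$.

**Profile at $T=0$.** As $r\to0$,

$$\Delta(r)=\frac{\bar w}{\ln(r_0/r)}+O\Big(\frac1{\ln^3(1/r)}\Big),\qquad r_0=\tfrac14e^{1-\gamma+\langle\ln v\rangle},\tag{8}$$

where $\gamma$ is Euler's constant. Thus $r_0\approx0.28$ in three dimensions and $r_0\approx0.38$ in two.

**Chiral branch.** At fixed $v$, uniformly for small $b$ and $T\ge0$, the Andreev eigenvalue closest to zero is

$$E(b)=\frac{2w_v}{v}\,b\,\Big[\bar w\ln\ln\frac1{b+T}+O(1)\Big].\tag{9}$$

With the semiclassical rule $|L_z|=vk_Fb$ used in Ref. [2], the level $|L_z|=1/2$, $k_z=0$ at $T=0$ lies at

$$E_{mg}=\frac{w_1\bar w}{2\varepsilon_F}\Big[\ln\ln\frac{\varepsilon_F}{\Delta_0}+O(1)\Big].\tag{10}$$

**Core shrinkage.** For $T>0$ put $\lambda=\ln\ln(1/T)$ and $\rho=T/\lambda$. Uniformly for $0<r\le1/4$,

$$\Delta(r)=\frac{S_0(r)}{\ln\frac1{r+\rho}}\Big[1+O\Big(\frac1\lambda+\frac1{\ln\frac1{r+\rho}}\Big)\Big],\qquad S_0=\frac\pi2\Big\langle w_v\sin\theta\,\tanh\frac{w_v\bar w\,r\sin\theta}{v\rho}\Big\rangle.\tag{11}$$

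In particular, the upper and lower limits of $r/\Delta(r)$ at the axis both satisfy

$$\xi_1=\frac{4}{\pi\bar w\langle w_v^2/v\rangle}\,\frac{T\ln(1/T)}{\ln\ln(1/T)}\,\big[1+O(1/\lambda)\big].\tag{12}$$

## 3 Quasiparticles along a trajectory

In this section $\Delta$ is any measurable profile obeying Eq. (6). Put $y=(1+a)/(1-a)=p+iq$, $y_\pm=y(\pm s)$ and $Y=y_++y_-$. Equation (1) becomes

$$vy'=2\Delta_1y+(\omega+i\Delta_2)-(\omega-i\Delta_2)y^2,\qquad f_o=\frac{y_+-y_-}{Y},\quad f_e=\frac{y_+y_--1}{Y}.\tag{13}$$

Consequently

$$\begin{aligned}vp'&=2\Delta_1p+\omega(1-p^2+q^2)-2\Delta_2pq,\\ vq'&=2\Delta_1q+\Delta_2(1+p^2-q^2)-2\omega pq,\\ v(\ln|y|)'&=2\Delta_1+(\omega p+\Delta_2q)(|y|^{-2}-1).\end{aligned}\tag{14}$$

Our solution is the limit of those started at $y=1$ in the remote past. Therefore $p>0$ and $q\ge0$ everywhere, and $|y|\le1$ for $s\le0$.

We first show that $X\ge0$. Since $y_\pm$ lie in the first quadrant,
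$$\mathrm{Im}f_e=\mathrm{Im}\,(y_+^{-1}+y_-^{-1})^{-1}-\mathrm{Im}\,Y^{-1}\ge0.$$
Next, $\mathrm{Re}f_o=(|y_+|^2-|y_-|^2)/|Y|^2$. The function $\ln|y_+/y_-|$ vanishes at $s=0$, and $\Delta_1$ cancels from its derivative. By Eq. (14), this derivative is nonnegative whenever $|y_+|\le|y_-|\le1$. Hence $|y_+|\ge|y_-|$ for $s\ge0$. Using also Eqs. (2) and (13), we obtain

$$0\le X\le\min\{M/\omega,\ 2+1/q(-s)\}.\tag{15}$$

For $s\le0$ we have $vq'\ge\Delta_2-(3M+2\omega)q$. So at fixed $s,b,v$, the function $X$ stays bounded as $\omega\to0$, uniformly in the profile.

To bound frequency sums, remove the local phase by setting $\tilde a=ae^{-i\phi(s)}$:

$$v\tilde a'=\Delta(1-\tilde a^2)-(2\omega+iv\phi')\tilde a,\qquad X=\mathrm{Re}\frac{\tilde a_++\tilde a_-}{1+\tilde a_+\tilde a_-}.\tag{16}$$

Then $X=\frac12\mathrm{Im}(G_+-G_-)$, where
$$\frac2{G_\pm}=\frac{1\mp i\tilde a_+}{1\pm i\tilde a_+}+\frac{1\mp i\tilde a_-}{1\pm i\tilde a_-}.$$
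Each $G_\pm$ is analytic with positive real part for $\mathrm{Re}\,\omega>0$. Its Herglotz representation, with a positive measure $\nu$, gives

$$\mathrm{Im}[G(\omega)-G(\omega_1)]=\int\frac{E(\omega_1^2-\omega^2)\,d\nu}{(\omega^2+E^2)(\omega_1^2+E^2)},\qquad\mathrm{Re}\,G(\omega_1)\ge\int\frac{\omega_1d\nu}{\omega_1^2+E^2}.$$

We have $\sum_\omega E/(\omega^2+E^2)=\frac\pi2\tanh(E/2T)$, and $|G_\pm(M)|\le3$ by Eq. (2). It follows, with absolute constants, that

$$\sum_{\omega<\omega_1}X\le C\omega_1\max_\pm|G_\pm(\omega_1)|,\qquad\sum_{\omega<M}X\le C_1M.\tag{17}$$

Far from the axis the phase is unimportant. Let $a^\circ$ and $X^\circ$ be given by Eq. (16) without $\phi'$. They are real and increase with the profile. The omitted term has size at most $M|\phi'|/2\omega$ in the contracting metric, while $|\phi'|\le1/r$ and $\int|\phi'|ds=\pi$. Thus $|\tilde a-a^\circ|\le CM/r\omega^2$, and

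$$|X-X^\circ|\le C(M,\omega_1)/r\omega^2\qquad(\omega\ge\omega_1).\tag{18}$$

Finally, consider $b\le1$, and define
$$\ell(b)=\int_b^1\Delta\,\frac{dr}r,\qquad\eta(b)=b[1+\ell(b)].$$
Note that $\eta(b)\le C\eta(r)\le Cr^{1/2}$ for $b\le r\le1$. For $s\le0$, the linear parts of Eq. (14) are solved by $p=\omega P$ and $q=Q$, where

$$\{P(s),Q(s)\}=\frac1v\int_{-\infty}^s\{1,\Delta_2(s')\}\,e^{-2[K(r')-K(r)]/v}ds'.\tag{19}$$

Equation (6) gives $P\le C/v$, $Q\le C\eta(b)/v$ and $P(0)\ge1/2M$. For $b\le v$ it also gives $2w_vP(0)=1+O(b/v)$. Furthermore,

$$vQ(0)=b\int_b^\infty\frac{\Delta\,e^{-2[K(r)-K(b)]/v}}{\sqrt{r^2-b^2}}dr=b\,[\ell(b)+O(1+|\ln v|)].\tag{20}$$

Here replacing the root by $r$ changes the integral by at most $M\ln2$, and the exponential differs from one by at most $\min(1,2Mr/v)$.

The same integral shows that $2Q(0)/b$ exceeds the mean of $1/r$ in the probability measure $-d\,e^{-2[K(r)-K(b)]/v}$. The mean of $r$ in this measure is bounded, so Jensen's inequality gives $Q(0)\ge cb$. With Eq. (20), this yields $\eta(b)\le CQ(0)/v$.

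The ratio $\epsilon(b)=Q(0)/P(0)$ therefore satisfies $cvb\le\epsilon\le C\eta(b)/v$. For $b\le v$,

$$\epsilon(b)=\frac{2w_v}{v}\,b\,[\ell(b)+O(1+|\ln v|)]\,[1+O(b/v)].\tag{21}$$

Since $|y|\le1$ for $s\le0$, Eq. (14) implies $p\le2\omega P$ and $q\le2Q$ there. Inserting these bounds in the nonlinear terms gives

$$p(0)=\omega P(0)[1+O(\zeta)],\qquad q(0)=Q(0)[1+O(\zeta)],\qquad\zeta=\frac{[\omega+\eta(b)]^2}{v^4}.\tag{22}$$

At real energy, $\omega=-iE$, the ratio of the Andreev amplitudes obeys Eq. (13) with $y=iq$:
$$vq'=2\Delta_1q+\Delta_2-E-(\Delta_2+E)q^2.$$
Reflection symmetry makes $E$ an eigenvalue exactly when the solution decaying at $-\infty$ has $q(0)=0$ or $\infty$. At fixed $v$ and small $|E|+\eta$, the corresponding integral equation is a contraction. It gives
$$q(0)=P(0)(\epsilon-E)+O\big((|E|+\eta)^3\big),\qquad\partial_Eq(0)<0.$$
Hence a fixed window around zero contains exactly one eigenvalue, $E=\epsilon+O(\eta^3)$.

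## 4 Gap equation and existence of the vortex

Let $X_{\rm lin}$ be the part of $X$ linear in $\Delta$. Then $\langle X_{\rm lin}\rangle=\Pi_\omega\Delta/\omega$, where $\Pi_\omega$ convolves $\Delta e^{i\phi}$ with the planar probability density $\langle(2\omega/v)e^{-2\omega t/v}\rangle/2\pi t$, with $t$ the distance. For $\omega\ge M$ we have $X-X_{\rm lin}=O(\omega^{-3})$.

Choose $\Omega\ge M$, a multiple of $2\pi T$ if $T>0$. Equation (5) becomes $\mathcal L\Delta=\mathcal N$, with

$$\mathcal L=c_\Omega+\sum_{\omega>\Omega}\frac{1-\Pi_\omega}\omega,\qquad\mathcal N=\sum_{\omega<\Omega}\langle X\rangle+\sum_{\omega>\Omega}\langle X-X_{\rm lin}\rangle.\tag{23}$$

The constant is
$$c_\Omega=n_\Omega-\sum_{\omega>\Omega}\big[\omega^{-1}-(\omega^2+\delta^2)^{-1/2}\big]=\ln\Omega+O(1),$$
and $c_\Omega=\ln2\Omega$ at $T=0$. The source $\mathcal N$ is bounded, by Eqs. (15) and (17).

At short distances $\mathcal L$ is a logarithmic Laplacian, an operator whose maximum principles were studied in Ref. [11]. The operator $c_\Omega-\mathcal L$ generates a Lévy process with jump density $j(t)/2\pi t^2$, where

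$$j(t)=\Big\langle e^{-2\Omega t/v}\frac{2\pi Tt/v}{\sinh(2\pi Tt/v)}\Big\rangle.$$

So $\mathcal L^{-1}$ is convolution with a nonnegative integrable kernel of mass $1/c_\Omega$. In particular, bounded solutions are continuous.

Moreover, $\mathcal L^{-1}$ preserves inequalities between profiles. Each $\Pi_\omega$ does so, because its density decreases with distance. With a cutoff, the inverse is a series in the $\Pi_\omega$ with positive coefficients, and the property survives the limit.

For a profile $F=rg(r)$ we use the fact that the jump term annihilates linear functions, and integrate by parts in the angle. This gives

$$\mathcal LF=c_\Omega F+r\int_0^\infty k(r,r')[g(r)-g(r')]\,dr',\qquad k=\frac{r'^3}\pi\int_0^{2\pi}\frac{\psi(t)\sin^2\phi}{t^4}d\phi.\tag{24}$$

Here $t^2=r^2+r'^2-2rr'\cos\phi$ and $\psi=j-tj'/2\ge0$. We have $\psi(0)=1$ and $\psi+|\psi'|/\Omega\le Ce^{-\Omega t}$, with $C$ absolute. Therefore $k$ equals

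$$k_0=\frac{r'^3}{\max(r,r')^2\,|r^2-r'^2|}$$

times an average of $\psi$ over $|r-r'|\le t\le r+r'$.

For any $\rho\ge0$ write $d=r+\rho$, $h=r/d$ and
$$L(d)=c_\Omega+\ln(1+1/\Omega d).$$
Let $\chi>0$ be a bounded weight with $|t\chi'(t)|\le\frac34\chi(t)$, and put $\bar g=\chi(d)/d$. If $|g|\le C\bar g$ and $|g'|\le C\bar g/\sqrt{rd}$, then

$$\mathcal LF=L(d)F+O(h\chi(d)),\tag{25}$$

with an error constant independent of $\Omega$. To see this, split the integral in Eq. (24) into three regions.

- For $r'>2d$, the term with $g(r)$ gives $g(r)[\ln(1+1/\Omega d)+O(1)]$. The term with $g(r')$ is $O(\bar g)$, since $k\le C/r'$.
- For $r/2<r'<2d$, we have $k\le C/|r-r'|$ and $|g(r)-g(r')|\le C\bar g\,(|r-r'|/d)^{1/2}$. The contribution is $O(\bar g)$.
- For $r'<r/2$, we have $k\le Cr'^3/r^4$ and $|g(r')|\le C\bar g\,(r/r')^{7/4}$. The contribution is again $O(\bar g)$.

Now fix $\Omega$ large. If $|t\chi'|\le\chi/2$, Eq. (25) applies with weight $\chi/L$ and gives $\mathcal L(h\chi/L)\ge h\chi/2$. Hence

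$$|\sigma|\le h\chi(d)\quad\Longrightarrow\quad|\mathcal L^{-1}\sigma|\le2h\chi(d)/L(d).\tag{26}$$

Suppose $\sigma=rg$ satisfies the conditions of Eq. (25) with $\chi=1$. Then $\mathcal L(\sigma/L)=\sigma+O(h/L)$, and Eq. (26) yields

$$\mathcal L^{-1}\sigma=\sigma/L(d)+O(h/L(d)^2).\tag{27}$$

We turn to existence. Let $\Delta_*(r)=m\sin[m(r-R_1)]$ for $R_1\le r\le R=R_1+\pi/2m$, continued by $0$ inside and by $m$ outside. We claim that the map $\Delta\mapsto n_\Lambda^{-1}\sum_{\omega<\Lambda}\langle X\rangle$ preserves the set $\Delta_*\le\Delta\le M$ for all large $\Lambda$.

For the upper bound, Eqs. (15) and (17) give $\sum_{\omega<\Lambda}X\le M(C_1+n_\Lambda-c_M)$, where $c_M$ is $c_\Omega$ at $\Omega=M$. It suffices to take $M$ so large that $c_M\ge C_1$.

For the lower bound, $X\ge0$ settles the region $r<R_1$ and allows us to discard the frequencies $\omega<m$ elsewhere. Along every line, $\partial_s^2\Delta_*\ge-m^2\Delta_*$ as a distribution. For $\omega\ge m$, monotonicity and the bound $a^\circ\le m/2\omega$ for the profile $\Delta_*$ give

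$$X^\circ[\Delta]\ge\Big(1-\frac{m^2}{2\omega^2}\Big)\frac1\omega\Big(1-\frac{v^2\partial_s^2}{4\omega^2}\Big)^{-1}\Delta_*\ge\Big(1-\frac{m^2}{\omega^2}\Big)\frac{\Delta_*}\omega.$$

Take $T\le m/10$. The frequencies $2m<\omega<\Lambda$ then contribute at least $[\ln(\Lambda/m)-C]\Delta_*$, with $C$ absolute. This exceeds $n_\Lambda\Delta_*$ if $m$ is small.

The frequencies $m<\omega<2m$ supply a further positive amount for all $r\ge R_1$, bounded below independently of $R_1$. Indeed, the middle expression above samples $\Delta_*$ along outgoing rays, on which $r$ grows at a rate of at least $1/2$ for $\theta<\pi/3$. By Eq. (18), this amount covers the total error from replacing $X$ by $X^\circ$ once $R_1$ is large. This proves the claim.

The set is convex and weak-* compact in $L^\infty$. Under weak-* convergence of $\Delta$, the functions $a$ converge pointwise, by their uniform Lipschitz bound and the uniqueness in Eq. (1). Equations (15) and (17) justify dominated convergence, first in $\omega$ and then over the Fermi surface. The map is thus continuous, and the Schauder–Tychonoff theorem gives a solution of Eq. (4).

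The same continuity holds for $\mathcal N$, whose series converges uniformly. A weak-* limit as $\Lambda\to\infty$ therefore solves $\mathcal L\Delta=\mathcal N$ and obeys Eq. (6).

It remains to identify the upper and lower limits $\Delta_\pm$ at infinity. By Eq. (18), $X$ asymptotically lies between the values $\Delta_\pm/(\omega^2+\Delta_\pm^2)^{1/2}$. By Eq. (17), frequencies below $\omega_1$ asymptotically contribute $O(\omega_1)$, since $|G_\pm|\le2$ for real $a^\circ\in[0,1)$. The convolution form of $\mathcal L^{-1}$ then gives, for every $\Omega$,
$$c_\Omega\Delta_+\le\sum_{\omega<\Omega}\frac{\Delta_+}{(\omega^2+\Delta_+^2)^{1/2}}+O(\Omega^{-2}),$$
and the reverse inequality for $\Delta_-$. Letting $\Omega\to\infty$ yields $\Delta_+\le\delta\le\Delta_-$.

## 5 Core profile and the chiral branch

Near the axis the source is dominated by the pole of the chiral branch, as in Ref. [4]. We need this statement with an error bound. For $r\le1$, with $\eta=\eta(r)$ and $\tau=T+\eta$, we show that

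$$\mathcal N=S+O(\eta\,\tau^{-9/10}),\qquad S(r)=\frac\pi2\Big\langle w_v\sin\theta\,\tanh\frac{\epsilon(r\sin\theta)}{2T}\Big\rangle.\tag{28}$$

Only small $\tau$ requires proof.

Consider first $\omega>\Omega$. Write $a=a_{\rm lin}+a_3$, where $va_3'=-2\omega a_3-\Psi^*a^2$. Then
$$f-2a_{\rm lin}=2a_3+\frac{2a_+^2a_-}{1-a_+a_-}.$$
This function is Lipschitz in $s$ with constant $C/v\omega^2$. From
$$v\,\mathrm{Im}\,a'=\Delta_2(1+\mathrm{Re}\,a^2)-2(\omega+\Delta_1\mathrm{Re}\,a)\,\mathrm{Im}\,a$$
we get $|\mathrm{Im}\,a|\le C\eta/v$. Hence the imaginary part of $f-2a_{\rm lin}$ is $O(\eta/v\omega^2)$. By Eq. (3), these frequencies contribute $O(\eta)$ to $\mathcal N$.

Next let $\omega<\Omega$ and $r\le cv$. Equation (13) gives $y_\pm=y_0+O(r/v)$, where $y_0=y(0)$. It also gives the exact relation
$$vY'=[2\Delta_1-(\omega-i\Delta_2)(y_+-y_-)]\,Y.$$
Thus $Y=2y_0[1+O(r/v)]$, and

$$X=\tfrac12\sin\theta\;q(0)\,(1+|y_0|^{-2})+O(r/v|y_0|).\tag{29}$$

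Since $|y_0|\ge c\omega$ by Eq. (2), we obtain $X\le C\eta/v\omega^2$.

It follows that for every $v$, both $\sum_{\omega<\Omega}X$ and the integrand of $S$ are at most $C\eta/v\tau$. When $r>cv$ or $T<\eta$, this is already implied by their boundedness. The region $v<\tau^{1/10}$ therefore contributes $O(\eta\tau^{-9/10})$.

For larger $v$, the frequencies $\omega>\tau^{1/2}$ contribute $O(\eta/v\tau^{1/2})$. At the remaining frequencies $\zeta+r/v=O(\tau^{3/5})$, and Eqs. (22) and (29) give

$$X=\frac{w_v\epsilon\sin\theta}{\omega^2+\epsilon^2}\,[1+O(\tau^{3/5})]+O\Big(\frac\eta v+\frac r{v(\omega+b)}\Big).$$

The first term sums to $S$, with an error $O(\eta\tau^{-1/2})$ from its correction factor and its high-frequency tail. The last terms sum and average to $O(\eta\ln(1/\tau))$. This proves Eq. (28).

We can now solve the gap equation. For $r>1$ we use only the boundedness of $\mathcal N$. The remainder in Eq. (28) is $O(r^{1/20})$, and $\epsilon\ge cvb$ gives $0\le\bar w-S\le C\min(1,T/r)$. Equations (26) and (27), with $\rho=0$, yield

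$$\Delta(r)=\frac{\bar w}{L(r)}+O\Big(\frac1{L^2}\Big)+O\Big(\frac{\min\{1,(T/r)^{1/2}\}}{L}\Big).\tag{30}$$

For $T>0$, Eq. (28) also gives $|\mathcal N|\le C\min(1,r^{1/2}/T)$. By Eq. (26), $\Delta\le C\min(1,r^{1/2}/T)/L$, and therefore $\int_0^T\Delta\,dr/r=O(1)$. Since $L(r)=\ln(1/r)+O(1)$ for $r\le1$, integrating Eq. (30) gives

$$\ell(b)=\bar w\ln\ln\frac1{b+T}+O(1)\tag{31}$$

for small $b+T$. Together with Eq. (21) and $E=\epsilon+O(\eta^3)$, this proves Eq. (9), and hence Eq. (10).

At $T=0$ the constant inside the logarithm can also be found. Apply Eq. (24) to $F=1$. The factor $k_0(1-r/r')$ equals $1/(r+r')$ for $r'>r$, and its integral over $r'<r$ is $\frac12-\ln2$. With $j=\langle e^{-2\Omega t/v}\rangle$ we find

$$\mathcal L1=\ln2\Omega+\tfrac12-\ln2+\int_{2r}^\infty\psi\,\frac{dt}t+O\big(r\ln\tfrac1r\big)=\ln\frac{r_0}r+O\big(r\ln\tfrac1r\big).$$

Take $F=1/[L(r)+\ln(r_0/2)]$, whose denominator is $\ln(r_0/r)+O(r)$. Equation (24) gives

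$$\mathcal LF=F\,\mathcal L1+\int_0^\infty k\,\frac r{r'}\,[F(r)-F(r')]\,dr'=1+O(L^{-2}).$$

Here we used $|F(r)-F(r')|\le Cx(1+x)/L(r)^2$, with $x=|\ln(r/r')|$. Since $\mathcal N=\bar w+O(L^{-2})$, Eq. (26) gives $\Delta=\bar wF+O(L^{-3})$, which is Eq. (8).

For $T>0$ we now take $\rho=T/\lambda$. By Eq. (31), $\eta\le C\lambda r$. The remainder in Eq. (28) is then at most $C\min\{T^{1/10}r/\rho,\ r^{1/20}\}=O(h/L(d))$. We also have $S=S_0+O(h/\lambda)$, as follows.

- For $r\le T^{1/2}$ and $v\ge e^{-\sqrt\lambda}$, Eqs. (21) and (31) show that the arguments of the two hyperbolic tangents agree to relative accuracy $O((1+|\ln v|)/\lambda)$. The tangents therefore differ by at most $Ch(1+|\ln v|)/v\lambda$.
- For $r\le T^{1/2}$ and smaller $v$, both tangents are at most $Ch/v$. They contribute $O(he^{-\sqrt\lambda})$.
- For $T^{1/2}<r\le1$, both $S$ and $S_0$ equal $\bar w+O(T^{1/2})$.

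The function $S_0$ satisfies $ch\le S_0\le Ch$. The derivative of $\tanh x/x$ is bounded by $C\min(x^{-1/2},x^{-2})$, so
$$|(S_0/r)'|\le C\min\{\langle v^{-3/2}\rangle\rho^{-3/2}r^{-1/2},\ r^{-2}\}.$$
Thus Eq. (27) applies to $S_0$, and Eq. (26) controls the errors:

$$\Delta=\frac{S_0}{L(d)}+O\Big(\frac h{\lambda L}+\frac h{L^2}\Big).$$

This is Eq. (11). Since $S_0'(0)=\pi\bar w\langle w_v^2/v\rangle/4\rho$, Eq. (12) follows.

The same estimates show where the single logarithm belongs. Keep a finite cutoff $\Lambda\ge M$ at $T=0$, and apply the low-frequency part of Eq. (28) to Eq. (4). The profile then jumps at the axis to $\Delta(0^+)=\bar w/n_\Lambda$, and $\ell(b)\sim(\bar w/n_\Lambda)\ln(1/b)$. The Kramer–Pesch logarithm is thus recovered, with a coefficient proportional to the bare coupling $1/n_\Lambda$. It describes distances below $v_F/\Lambda$. In a dilute Fermi gas the cutoff is of order $\varepsilon_F$, so this length is of order $1/k_F$ and no such quasiclassical range exists.

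## 6 Summary and open questions

We have replaced the adjustable core radius of Ref. [2] by a solution of the gap equation, and proved that this solution exists down to $T=0$. For a contact interaction, the core obeys different laws from those of Kramer and Pesch. The pairing field vanishes as an inverse logarithm, and $\xi_1/T$ diverges as $T\to0$. The level spacing grows as $\ln\ln(\Delta_0/T)$.

The density of core states at fixed $k_z$, which sets the low-temperature entropy of the core, accordingly decreases only as $1/\ln\ln(\Delta_0/T)$. Such slow variation is consistent with the absence of a visible enhancement in Ref. [8], although those calculations are far from the asymptotic regime.

All results are proved within the Andreev approximation and concern weak coupling, not the unitary regime. The lowest level, Eq. (10), has $b\sim1/k_F$, at the edge of this approximation. Its double logarithm accumulates over $1/k_F\ll r\ll\xi$, so we expect the full BdG equations to change only the additive constant, but we have not proved this. We have also not established uniqueness of the vortex, or computed $w_v$ and the additive constant in Eq. (9). These numbers are needed for quantitative estimates in ultracold gases and in the dilute layers of the neutron star crust.

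## References

1. C. Caroli, P. G. de Gennes, J. Matricon, Phys. Lett. **9**, 307 (1964).
2. P. Magierski, A. Barresi, A. Makowski, D. Pęcak, G. Wlazłowski, arXiv:2406.14158.
3. A. Levchenko, arXiv:2611.31371.
4. L. Kramer, W. Pesch, Z. Phys. **269**, 59 (1974).
5. G. E. Volovik, JETP Lett. **58**, 455 (1993).
6. Y. Kato, N. Hayashi, arXiv:cond-mat/0107517.
7. N. Hayashi, T. Isoshima, M. Ichioka, K. Machida, Phys. Rev. Lett. **80**, 2921 (1998).
8. R. Sensarma, M. Randeria, T.-L. Ho, Phys. Rev. Lett. **96**, 090403 (2006).
9. G. Eilenberger, Z. Phys. **214**, 195 (1968).
10. N. Schopohl, K. Maki, Phys. Rev. B **52**, 490 (1995); N. Schopohl, arXiv:cond-mat/9804064.
11. H. Chen, T. Weth, Commun. Partial Differ. Equ. **44**, 1100 (2019).
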